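\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Turnbacks and Twist Stability of the Colored Jones Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Elhamdadi, Hajij and Saito that deleting one of the $k$ crossings of a negative twist region in a reduced alternating diagram preserves the lowest $4n(k-1)+4$ coefficients of the $n^{th}$ unreduced colored Jones polynomial. The proof consists of one isotopy and one count of circles. It uses no fusion or trivalent graphs, and it applies to every minus-adequate diagram. It also shows that the rate is sharp for all $n$ and $k$.
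\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The unreduced colored Jones polynomial assigns a Laurent polynomial $\tilde J_n(L)$ in a variable $A$ to a link $L$ and a color $n\geq 1$. Its extreme coefficients stabilize in two ways. The first is under increasing the color. For alternating links this was conjectured by Dasbach and Lin \cite{DL} and proved by Armond \cite{Armond} and by Garoufalidis and L\^e \cite{GL}, and the limiting series is called the tail. The second is under twisting. Champanerkar and Kofman \cite{CK} showed that many full twists separate the coefficients into fixed blocks. Armond and Dasbach \cite{AD} showed that the tail of an alternating link does not see the length of a negative twist region. Rozansky \cite{Roz} obtained the categorified Jones-Wenzl projector as a limit of torus braids, and this has been applied to homotopy types by Willis \cite{Willis} and to highly twisted links by Lee \cite{Lee}.

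Elhamdadi, Hajij and Saito \cite[Theorem 4.6]{EHS} found an explicit rate for the second kind of stability, valid for every color and every number of crossings. The following example illustrates it.

\begin{example}\label{ex}
Let $L_k$ be the $(2,k)$ torus link obtained as the braid closure of a negative twist region with $k$ crossings, and put $q=A^4$. The standard formula for these links gives, up to a factor $\pm A^s$,
\[
\tilde J_2(L_k)=1+q+q^2+q^3+q^4+(-1)^kq^{2k+1}(1+q+q^2)+q^{3k+2}.
\]
In each row of the table below, all entries except the last persist in the later rows.
\begin{center}
\begin{tabular}{c|l}
\hline
The link $L_k$ & The lowest $2k+2$ coefficients of $\tilde J_2(L_k)$ in $q$\\
\hline
$k=0$ & $1,2$\\
$k=1$ & $1,1,1,0$\\
$k=2$ & $1,1,1,1,1,1$\\
$k=3$ & $1,1,1,1,1,0,0,-1$\\
$k=4$ & $1,1,1,1,1,0,0,0,0,1$\\
\hline
\end{tabular}
\end{center}
\end{example}

The only earlier proof of this rate that we know is the one in \cite{EHS}. It expands a colored crossing by a $q$-binomial formula, fuses the twist regions into a trivalent graph, inserts the theta evaluations and twist coefficients, and locates the lowest term of a double sum by means of several degree lemmas. Here we show that none of these formulas is needed. The difference between $k$ and $k-1$ colored crossings is a sum of diagrams with a turnback. Pulling the turnback through the remaining crossings raises the degree by $4n(k-1)$, and adequacy supplies the remaining $4$.

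\subsection{Main Results}
Write $P\doteq_d Q$ when the lowest $d$ coefficients of $P$ and $Q$ agree up to a common sign. Reduced alternating diagrams are minus-adequate, so the following statement contains the theorem of \cite{EHS}.

\medskip
\noindent{\bf Theorem \ref{main}.} {\em Let $L_k$ be a minus-adequate diagram with a marked negative twist region of $k\geq1$ crossings. Then for every $n\geq1$,
\[
\tilde J_n(L_k)\doteq_{4n(k-1)+4}\tilde J_n(L_{k-1}).
\]}

The versions for several twist regions, and the existence of the limiting series, follow in Corollary \ref{several}. Proposition \ref{sharp} shows that the rate cannot be improved for any $n$ or $k$.

The proof rests on two lemmas. Both are proved here in full, and both come from known ideas. Lemma \ref{degree} is the state count of Kauffman \cite{Kauffman} and Lickorish and Thistlethwaite \cite{LT}, extended to projectors as in Armond \cite{Armond}. Lemma \ref{slide} is the elementary move behind the twist coefficients of \cite{KL,MV}, and similar moves yield the twist formulas of \cite{Hajij,Yuasa}. The scheme of smoothing crossings one at a time and pulling each turnback through the other twists is used for torus braids in \cite{Roz,Willis}. Our contribution is to apply that scheme to a cabled crossing, where it gives the exact rate directly.

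\subsection{Organization of the Paper}
Section \ref{setting} fixes conventions. Section \ref{jones} gives the count of circles and, as an illustration, the case of the Jones polynomial. The main theorem is proved in Section \ref{mainsec}. Section \ref{tail} relates it to the tail, and Section \ref{open} lists two questions.

\section{Setting the Stage}\label{setting}

We use the Kauffman bracket $\langle\ \rangle$ over $\mathbb Q(A)$, in which a circle has the value $\delta=-A^2-A^{-2}$. Rational functions are expanded as Laurent series in $A$, and $O(A^d)$ stands for an element of $A^d\mathbb Z[[A]]$. The relation $P\doteq_dQ$ means that $P$ and $Q$ agree modulo $A^d$ once each is multiplied by the factor $\pm A^s$ that makes it a power series with positive constant term.

In a product $xy$ of tangles, $x$ is placed above $y$. Let $e_i$ be the usual generators of the Temperley-Lieb algebra $TL_n$, and let $\sigma_i$ be the crossing of strands $i$ and $i+1$ for which
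\[
\sigma_i=A^{-1}+Ae_i,\qquad \sigma_i^{-1}=A+A^{-1}e_i .
\]
In $\sigma_i$ the strand from the top left passes over. The \emph{negative smoothing} of a crossing is the one with coefficient $A^{-1}$. Put $u_i=A^2e_i$, so that
\begin{equation}\label{crossing}
A\sigma_i=1+u_i .
\end{equation}
In this notation, Wenzl's recursion \cite{Wenzl} for the Jones-Wenzl projector $f^{(n)}\in TL_n$ reads
\begin{equation}\label{wenzl}
f^{(1)}=1,\qquad f^{(n)}=f^{(n-1)}+\frac{1-A^{4n-4}}{1-A^{4n}}\,f^{(n-1)}u_{n-1}f^{(n-1)} .
\end{equation}
We draw $f^{(n)}$ as a box. It satisfies $f^{(n)}e_i=e_if^{(n)}=0$, and a box on a cable of $n$ strands may be duplicated or slid along the cable \cite[Chapter 13]{Lic}. We need nothing else about it.

For a link diagram $D$, let $S_n(D)$ be its blackboard $n$-cable with at least one box on each cabled component. By definition, $\tilde J_n(D)$ equals $\langle S_n(D)\rangle$ up to a framing factor $\pm A^s$.

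Finally, let $T$ be a tangle diagram or a closed diagram, possibly with boxes. If $T$ has $c$ crossings, we write $[T]$ for $A^c$ times its skein class. This normalization is multiplicative under gluing.

\section{Coefficient Stability of the Jones Polynomial under Twisting}\label{jones}

\subsection{Adequate Diagrams and the Minimal Degree}
Let $T$ be a closed diagram, possibly with boxes. Smooth every crossing negatively and replace every box by parallel strands. The result is a collection $\overline T$ of $|\overline T|$ disjoint circles. We call $T$ \emph{minus-adequate} if, at each crossing and at each box, the strands of $\overline T$ lie on pairwise distinct circles. Without boxes this is the usual notion, and it includes all reduced alternating diagrams \cite[Chapter 5]{Lic}.

A \emph{saddle} replaces two adjacent parallel arcs by a cup and a cap. It changes the number of circles by one, and it lowers that number when the two arcs lie on different circles.

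\begin{lemma}\label{degree}
If $|\overline T|=N$, then $[T]=O(A^{-2N})$. If moreover $T$ is minus-adequate, then $[T]=(-1)^NA^{-2N}+O(A^{-2N+4})$.
\end{lemma}

\begin{proof}
By \eqref{crossing}, and by induction from \eqref{wenzl}, every normalized crossing and every box equals $1$ plus a $\mathbb Z[[A]]$-linear combination of nonempty words in the $u_i$. Expand them all, without simplifying any word. Then $[T]$ is $\delta^N$ plus a $\mathbb Z[[A]]$-linear combination of terms $A^{2\ell}\delta^{|S|}$, where $S$ arises from $\overline T$ by $\ell\geq1$ saddles, one for each letter. Since $|S|\leq N+\ell$, each term is $O(A^{-2N})$. If $T$ is minus-adequate, the first saddle merges two circles. Then $|S|\leq N+\ell-2$, and the term is $O(A^{-2N+4})$.
\end{proof}

Let $D$ be a minus-adequate link diagram. A cabled crossing is a product of $\sigma_i$'s, so its negative smoothing consists of $2n$ parallel strands. Hence $\overline{S_n(D)}$ consists of $n$ parallel copies of each circle of $\overline D$. The $n$ strands at a box therefore lie on distinct circles, and so do the $2n$ strands at a cabled crossing. Thus $S_n(D)$ is minus-adequate, and Lemma \ref{degree} gives
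\begin{equation}\label{normal}
\hat J_n(D):=(-A^2)^{N}\,[S_n(D)]=1+O(A^4),\qquad N=n|\overline D| .
\end{equation}
So for minus-adequate diagrams, $\tilde J_n(D)\doteq_d\tilde J_n(D')$ says exactly that $\hat J_n(D)-\hat J_n(D')=O(A^d)$.

\subsection{Twist Regions}
A \emph{negative twist region} with $k$ crossings is a disk in which a diagram is the two-strand braid $\sigma_1^k$. It need not be maximal. Given a diagram $L_k$ with one such region marked, $L_j$ denotes the diagram with $\sigma_1^j$ in that disk, for $j\geq0$. For $r$ disjoint marked regions we write $L(k_1,\ldots,k_r)$. The circles $\overline{L_j}$ do not depend on $j$. In particular, if $L_k$ is minus-adequate for some $k\geq1$, then $L_j$ is minus-adequate for all $j\geq0$.

We first recast the argument of \cite{EHS} for the Jones polynomial, since the general proof will have the same shape. From $e_1^2=\delta e_1$ we get $(1+u_1)e_1=-A^4e_1$, and so
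\[
[\sigma_1^k]-[\sigma_1^{k-1}]=(1+u_1)^{k-1}u_1=A^2(-A^4)^{k-1}e_1 .
\]
Let $L_k$ be minus-adequate with $|\overline{L_k}|=N$, and let $L'$ be the diagram with $e_1$ in the marked disk. Then $|\overline{L'}|=N-1$, and Lemma \ref{degree} gives
\[
[L_k]-[L_{k-1}]=\pm A^{4k-2}[L']=O(A^{4k-2N}).
\]
Hence $\langle L_k\rangle\doteq_{4k}\langle L_{k-1}\rangle$.

\section{The Main Theorems}\label{mainsec}

\subsection{Pulling a Turnback through a Colored Crossing}
Let $B_n$ be the $n$-cable of $\sigma_1$, a braid on $2n$ strands with $n^2$ crossings, and let $B_0$ be the empty tangle. Put
\[
\beta_n=[B_n]=A^{n^2}B_n,\qquad F=f^{(n)}\otimes f^{(n)},
\]
so that $F$ is a pair of boxes side by side. The properties of the projector give
\begin{equation}\label{F}
\beta_nF=F\beta_n,\qquad Fe_i=0\quad\text{for } i\neq n .
\end{equation}
Let $U$ be the crossingless tangle with $2n$ top endpoints and $2n-2$ bottom endpoints whose only turnback is a cup joining the top points $n$ and $n+1$. Let $U^*$ be $U$ turned upside down, so that $e_n=UU^*$.

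\begin{lemma}\label{slide}
For every $n\geq1$ we have $\beta_n\,FU=-A^{4n}\,FU\,\beta_{n-1}$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.65,cable/.style={line width=2pt},
 over/.style={preaction={draw=white,line width=6pt}}]
\draw[cable] (2,3)--(0,0);
\draw (3,3)--(1,0);
\draw[over] (0,3)--(2,0);
\draw (1,0) .. controls (.6,-.6) and (2.4,-.6) .. (2,0);
\draw[over,cable] (1,3)--(3,0);
\node at (-.1,-.45) {$Q$};
\node at (3.1,-.45) {$P$};
\node at (4.6,1.5) {$=-A^3$};
\begin{scope}[xshift=6cm]
\draw[cable] (2,3)--(2,1.7)--(0,0);
\draw[over] (0,3) .. controls (0,2) and (3,2) .. (3,3);
\draw[over,cable] (1,3)--(1,1.7)--(3,0);
\end{scope}
\node at (10.6,1.5) {$=-A^{2n+1}$};
\begin{scope}[xshift=12cm]
\draw[cable] (3,3)--(0,0);
\draw[over,cable] (0,3)--(3,0);
\draw (1,3) arc (180:360:.5);
\end{scope}
\foreach \x in {0,2,6,8,12,14}
 \draw[fill=white] (\x-.3,2.95) rectangle (\x+1.3,3.35);
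\end{tikzpicture}
\caption{From $FB_nU$ to $FUB_{n-1}$. A thick line stands for $n-1$ strands.}
\label{fig}
\end{figure}

\begin{proof}
See Figure \ref{fig}. In $B_nU$, the cup joins the strands starting at the top points $1$ and $2n$ into a single arc. The other strands form a copy of $B_{n-1}$, in which a cable $P$ passes over a cable $Q$. The arc crosses itself once, in the curl $\sigma_nU=-A^3U$, and we remove this curl. The arc passes over $Q$ and under $P$, so Reidemeister III moves slide it upward past the crossing of $P$ and $Q$. This gives
\[
B_nU=-A^3\,(\sigma_1^{-1}\cdots\sigma_{n-1}^{-1})(\sigma_{2n-1}^{-1}\cdots\sigma_{n+1}^{-1})\,UB_{n-1}.
\]
By \eqref{F}, $F\sigma_i^{-1}=AF$ for $i\neq n$. Hence $FB_nU=-A^{2n+1}FUB_{n-1}$. Multiply by $A^{n^2}=A^{2n-1}A^{(n-1)^2}$ and use $F\beta_n=\beta_nF$.
\end{proof}

\subsection{Twist Regions and the Lowest Coefficients}

\begin{theorem}\label{main}
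Let $L_k$ be a minus-adequate diagram with a marked negative twist region of $k\geq1$ crossings. Then for every $n\geq1$,
\[
\tilde J_n(L_k)\doteq_{4n(k-1)+4}\tilde J_n(L_{k-1}).
\]
\end{theorem}

\begin{proof}
By \eqref{crossing} we may write $\beta_n=(1+u_{i_1})\cdots(1+u_{i_{n^2}})$. Let $\gamma_t$ be the normalized braid formed by the factors after the $t^{th}$ one. Telescoping gives $\beta_n-1=\sum_tu_{i_t}\gamma_t$, and $F$ kills every term with $i_t\neq n$. Using $u_n=A^2UU^*$ and applying Lemma \ref{slide} $k-1$ times, we get
\begin{align*}
F\beta_n^k-F\beta_n^{k-1}=\beta_n^{k-1}F(\beta_n-1)
&=A^2\sum_{t:\,i_t=n}\beta_n^{k-1}FUU^*\gamma_t\\
&=A^2(-A^{4n})^{k-1}\sum_{t:\,i_t=n}FU\beta_{n-1}^{k-1}U^*\gamma_t .
\end{align*}
Close up both sides with the $n$-cable of the part of $L_k$ outside the marked disk, carrying a box on each of its components. We obtain
\begin{equation}\label{key}
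[S_n(L_k)]-[S_n(L_{k-1})]=A^2(-A^{4n})^{k-1}\sum_{t:\,i_t=n}[T_t],
\end{equation}
where $T_t$ is the closed diagram coming from $FU\beta_{n-1}^{k-1}U^*\gamma_t$.

In $\overline{T_t}$, the factors $F$, $\beta_{n-1}$ and $\gamma_t$ all become parallel strands, leaving $UU^*=e_n$ in the marked disk. Thus $\overline{T_t}$ arises from the $N=n|\overline{L_k}|$ circles of $\overline{S_n(L_k)}$ by one saddle. Since $L_k$ is minus-adequate, this saddle merges two circles. So $|\overline{T_t}|=N-1$, and $[T_t]=O(A^{-2N+2})$ by Lemma \ref{degree}. Multiplying \eqref{key} by $(-A^2)^N$ gives
\[
\hat J_n(L_k)-\hat J_n(L_{k-1})=O(A^{4n(k-1)+4}).
\]
By \eqref{normal}, this is the assertion.
\end{proof}

\begin{remark}\label{nonreduced}
The conclusion also holds for alternating diagrams that are not reduced. In each connected piece of an alternating diagram $D$, the circles of $\overline D$ bound the faces of one checkerboard color. A crossing whose two arcs lie on one circle is therefore nugatory. The diagrams before and after its negative smoothing are connected sums of the same two links along the same components, so they have the same $\tilde J_n$ up to a factor $\pm A^s$. Smooth all such crossings in $L_k$ and in $L_{k-1}$. The marked crossings are either all smoothed, and the two resulting diagrams coincide, or all kept, and Theorem \ref{main} applies.
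\end{remark}

\begin{corollary}\label{several}
Let $L(k_1,\ldots,k_r)$ be minus-adequate or alternating, and suppose $k=\min_jk_j\geq1$. Then
\[
\tilde J_n(L(k_1,\ldots,k_r))\doteq_{4n(k-1)+4}\tilde J_n(L(k_1-1,\ldots,k_r-1)).
\]
Moreover, there is a series $\Phi_{n,L}\in\mathbb Z[[A]]$ such that, for all $i\geq0$,
\[
\Phi_{n,L}\doteq_{4n(k+i)+4}\tilde J_n(L(k_1+i,\ldots,k_r+i)).
\]
\end{corollary}

\begin{proof}
For the first statement, apply Theorem \ref{main} or Remark \ref{nonreduced} to one region at a time. That statement shows that the normalized polynomials with indices $i$ and $i+1$ agree modulo $A^{4n(k+i)+4}$. They therefore converge in $\mathbb Z[[A]]$, and $\Phi_{n,L}$ is their limit.
\end{proof}

The reduced polynomial $J_{n+1}$ is $\tilde J_n$ divided by its value on the unknot, written in $q=A^4$. That value is $\pm A^{-2n}$ times a unit of $\mathbb Z[[q]]$. So the lowest $n(k+i)+1$ coefficients of $J_{n+1}(L(k_1+i,\ldots,k_r+i))$ are already stable.

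In \cite{EHS} the rate is shown to be maximal for the Jones polynomial by an example. Equation \eqref{key} gives this for every color. The hypothesis below holds, for instance, in Example \ref{ex}.

\begin{proposition}\label{sharp}
In Theorem \ref{main}, suppose that no unmarked crossing joins the two circles of $\overline{L_k}$ that pass through the marked region. Then
\[
\hat J_n(L_k)-\hat J_n(L_{k-1})=(-1)^kA^{4n(k-1)+4}+O(A^{4n(k-1)+8}).
\]
\end{proposition}

\begin{proof}
The bottom crossing of $B_n$ is $\sigma_n$, so the last term of \eqref{key} has $\gamma_t=1$. Call its diagram $T$. By hypothesis, no crossing or box of $T$ meets both of the circles that were merged. Hence $T$ is minus-adequate, and $[T]=(-1)^{N-1}A^{-2N+2}+O(A^{-2N+6})$.

It remains to see that every other $[T_t]$ is $O(A^{-2N+6})$. For such a term, $\gamma_t$ has $j\geq1$ factors equal to $1+u_n$. Expand $\gamma_t$ into words. The words in $u_n$ alone, including the empty word, add up to $(1+u_n)^j$. Since $U^*(1+u_n)=-A^4U^*$, they contribute $(-A^4)^j[T]=O(A^{-2N+6})$. Any other word, say of length $\ell$, contains a letter $u_i$ with $i\neq n$, whose saddle merges two circles of $\overline T$. Performing that saddle first shows that the $\ell$ saddles leave at most $N+\ell-3$ circles. By Lemma \ref{degree}, the word contributes $A^{2\ell}\,O(A^{-2(N+\ell-3)})=O(A^{-2N+6})$.
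\end{proof}

\section{Relation to the Tail of the Colored Jones Polynomial}\label{tail}

Armond \cite{Armond} proved that every minus-adequate diagram $D$ satisfies
\begin{equation}\label{armond}
\tilde J_n(D)\doteq_{4(n+1)}\tilde J_{n+1}(D)\qquad\text{for all } n\geq1 .
\end{equation}
This result was not used above. As in \cite{EHS}, it allows the color and the twisting to grow together.

\begin{corollary}
Let $L=L(k_1,\ldots,k_r)$ be minus-adequate, with all $k_j\geq1$. Then the normalized polynomials $\hat J_{n+i}(L(k_1+i,\ldots,k_r+i))$ converge to the tail of $L$ as $i\to\infty$.
\end{corollary}

\begin{proof}
For $k\geq2$, the rate in Theorem \ref{main} at color $n+i$ is at least $4(n+i+1)$. Hence
\[
\hat J_{n+i}(L(k_1+i,\ldots,k_r+i))=\hat J_{n+i}(L)+O(A^{4(n+i+1)}).
\]
By \eqref{armond}, the right side converges to the tail of $L$.
\end{proof}

\section{Open Questions}\label{open}

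Proposition \ref{sharp} leaves out the case in which unmarked crossings join the same two circles as the marked ones. What is the exact rate for a general minus-adequate diagram in that case?

The authors of \cite{EHS} ask for a categorification of their results, and limits under twisting have been categorified in \cite{Roz,Lee}. The telescoping sum behind \eqref{key} resembles an iterated mapping cone. Does it give the same sharp range of stability in colored Khovanov homology?

\begin{thebibliography}{99}

\bibitem{Armond} C. Armond, \emph{The head and tail conjecture for alternating knots}, Algebr. Geom. Topol. \textbf{13} (2013), 2809--2826.

\bibitem{AD} C. Armond and O. T. Dasbach, \emph{Rogers-Ramanujan type identities and the head and tail of the colored Jones polynomial}, arXiv:1106.3948.

\bibitem{CK} A. Champanerkar and I. Kofman, \emph{On the Mahler measure of Jones polynomials under twisting}, Algebr. Geom. Topol. \textbf{5} (2005), 1--22.

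\bibitem{DL} O. T. Dasbach and X.-S. Lin, \emph{On the head and the tail of the colored Jones polynomial}, Compos. Math. \textbf{142} (2006), 1332--1342.

\bibitem{EHS} M. Elhamdadi, M. Hajij and M. Saito, \emph{Twist regions and coefficients stability of the colored Jones polynomial}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5155--5177. Numbering as in arXiv:1605.04972.

\bibitem{GL} S. Garoufalidis and T. T. Q. L\^e, \emph{Nahm sums, stability and the colored Jones polynomial}, Res. Math. Sci. \textbf{2} (2015), 1--55.

\bibitem{Hajij} M. Hajij, \emph{The colored Kauffman skein relation and the head and tail of the colored Jones polynomial}, arXiv:1401.4537.

\bibitem{Kauffman} L. H. Kauffman, \emph{State models and the Jones polynomial}, Topology \textbf{26} (1987), 395--407.

\bibitem{KL} L. H. Kauffman and S. L. Lins, \emph{Temperley-Lieb recoupling theory and invariants of $3$-manifolds}, Ann. of Math. Stud. 134, Princeton University Press, 1994.

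\bibitem{Lee} C. R. S. Lee, \emph{Stable Khovanov homology and volume}, arXiv:2307.09903.

\bibitem{Lic} W. B. R. Lickorish, \emph{An introduction to knot theory}, Grad. Texts in Math. 175, Springer, 1997.

\bibitem{LT} W. B. R. Lickorish and M. B. Thistlethwaite, \emph{Some links with non-trivial polynomials and their crossing-numbers}, Comment. Math. Helv. \textbf{63} (1988), 527--539.

\bibitem{MV} G. Masbaum and P. Vogel, \emph{$3$-valent graphs and the Kauffman bracket}, Pacific J. Math. \textbf{164} (1994), 361--381.

\bibitem{Roz} L. Rozansky, \emph{An infinite torus braid yields a categorified Jones-Wenzl projector}, Fund. Math. \textbf{225} (2014), 305--326.

\bibitem{Wenzl} H. Wenzl, \emph{On sequences of projections}, C. R. Math. Rep. Acad. Sci. Canada \textbf{9} (1987), 5--9.

\bibitem{Willis} M. Willis, \emph{A colored Khovanov homotopy type and its tail for B-adequate links}, arXiv:1602.03856.

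\bibitem{Yuasa} W. Yuasa, \emph{The $\mathfrak{sl}_3$ colored Jones polynomials for $2$-bridge links}, J. Knot Theory Ramifications \textbf{26} (2017).

\end{thebibliography}

\end{document}
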